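# Counting Excited Gauged Q-balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of radial excitations of a $U(1)$ gauged Q-ball is believed to be finite and inversely proportional to the gauge coupling $\alpha$. The evidence has been numerical solutions and a thin-wall map to global Q-balls. We prove this law for the sextic potential. An explicit upper limit holds for every spherical soliton at every coupling, and at weak coupling all excitation levels up to an explicit multiple of $1/\alpha$ exist. We also derive the relation that replaces the thin-wall map when the excitation level is of order $1/\alpha$, and prove that it is asymptotically exact for a natural class of Q-balls. It gives their charge and energy at leading order. For all but countably many cutoffs on the frequency, it also gives the exact leading coefficient of the maximal coupling.

## I. Introduction

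Q-balls are nontopological solitons of a complex scalar field, supported by an attractive self-interaction and a conserved $U(1)$ charge [1, 2]. They occur in supersymmetric models and have been proposed as dark matter [3]. When the symmetry is global, the ground state comes with an infinite tower of radial excitations, labeled by the number $N$ of nodes of the profile [4]. For the sextic potential, thin-wall approximations are known for the ground state [5] and for the excited states [6].

Gauging the symmetry adds a Coulomb repulsion [7, 8], which appears to cut the tower off. Loginov and Gauzshtein [9] found numerically that the largest coupling admitting an $N$th excited state falls like $1/N$. Heeck, Rajaraman, Riley and Verhaaren [10] introduced an approximate map between gauged and global ground states. Almumin [11] extended it to excited states and obtained, in the notation reviewed below,

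$$N_{\max}\lesssim \frac{1}{2\alpha\sqrt{1/0.58^2+9\Omega_0^2/2}}-\frac12 . \tag{1}$$

This estimate matches the numerical examples of Ref. [11]. It is not a proven bound, however, and it is saturated outside the thin-wall regime in which it is derived. On the rigorous side, Azzollini [12] showed that any prescribed number of solutions exists at small enough coupling, without a rate or a node count. We know of no earlier proof of either half of the $1/\alpha$ law.

In this article we prove both halves. With $M=\sqrt{1+\Omega_0^2}$, we find

$$\left\lfloor\frac{1}{32\,\alpha M}\right\rfloor\le N_{\max}<\frac{1.52}{\alpha M}, \tag{2}$$

where the upper limit holds for all $\alpha$ and the lower limit for small $\alpha$. We then determine the structure of the states with $N\sim1/\alpha$. Their nodes fill a layer of thickness of order $1/\alpha$, comparable to the size of the Q-ball, and they obey an exact limiting map with two radii.

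Averaging with an adiabatic invariant is classical [13], and Felmer and Martínez applied it to a single radial Schrödinger equation [14]. Counting nodes along a shooting family goes back to work such as Ref. [15]. The new difficulty is that the gauge field is self-consistent and feeds energy into Coleman's rolling particle.

Section II fixes the notation and collects some exact identities. The upper limit is derived in Sec. III and the limiting map in Sec. IV. In Sec. V we construct the excited states. Their charge, energy and maximal coupling follow in Sec. VI, and Sec. VII summarizes the results and what remains open.

## II. Review of Q-balls

### A. Global Q-balls

Following Refs. [5, 11], take $\phi=\phi_0f(r)e^{i\omega t}/\sqrt2$ and

$$U=\tfrac12\phi_0^2\left[(m_\phi^2-\omega_0^2)f^2(1-f^2)^2+\omega_0^2f^2\right].$$

In units of $\sqrt{m_\phi^2-\omega_0^2}$, the quantities $r,\omega,\omega_0,\phi_0,m_\phi$ become $\rho,\Omega,\Omega_0,\Phi_0,M$. The profile moves like a particle with friction $2/\rho$ in the potential

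$$V(f,k)=\tfrac12f^2\left[k-(1-f^2)^2\right].$$

For a global Q-ball, $k$ is the constant $\kappa_G^2=\Omega^2-\Omega_0^2$. The hilltop $f_+$ and the valley $f_-$ lie at $f_\pm^2=(2\pm\sqrt{1+3k})/3$. The height $V_+=f_+^4(f_+^2-1)$ of the hill is positive exactly when $k>0$, and

$$V_+-V=\tfrac12(f_+^2-f^2)^2(f^2+2f_+^2-2). \tag{3}$$

We will need the frictionless orbits at fixed $k\in(0,1]$. An orbit between the hilltops with energy $0<H<V_+$ oscillates through $f=0$. Write $f=\sqrt s\sin\theta$ with $H=V(\sqrt s,k)$, and put $\sigma=\sin^2\theta$. Then $f'^2=sP\cos^2\theta$, where

$$P=k-1+2s(1+\sigma)-s^2(1+\sigma+\sigma^2).$$

The distance $T$ between nodes, the action $j=\int f'^2d\rho$ between nodes, and the mean value $F$ of $f^2$ are

$$T=\int\frac{d\theta}{\sqrt P},\qquad j=s\int\cos^2\theta\,\sqrt P\,d\theta,\qquad F=\frac sT\int\frac{\sigma\,d\theta}{\sqrt P}, \tag{4}$$

with $|\theta|<\pi/2$. Differentiating $j=\int\sqrt{2(H-V)}\,df$ gives

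$$\partial_Hj=T,\qquad \partial_kj=-\tfrac12FT. \tag{5}$$

We may therefore regard $T$ and $F$ as functions of $(k,j)$.

As $H\to V_+$, we have $F\to f_+^2$, and $j$ tends to an increasing function $j_+(k)$ with $j_+(0)=1/2$. As $H\to0$, we have $F\to0$, and $j$ tends to

$$j_0(k)=\tfrac12(t-kL),\qquad t=\sqrt{1-k}=\tanh L,\qquad \frac{dj_0}{dk}=-\frac L2. \tag{6}$$

The limiting orbit at $H=0$ is a loop from the vacuum back to itself, on which $\int f^2d\rho=L$.

### B. Gauged Q-balls

Let $\alpha=e\Phi_0>0$, let $A$ be the dimensionless electrostatic potential, and define

$$g=\Omega-\alpha A,\qquad k=g^2-\Omega_0^2,\qquad G=(\rho g)'.$$

The field equations [7, 10] become

$$f''+\frac2\rho f'+\partial_fV(f,k)=0,\qquad G'=\alpha^2\rho f^2g. \tag{7}$$

A *trajectory* is a solution that is regular at the origin, with $f(0)>0$ and $g(0)>0$. Its nodes are simple, $g$ and $G$ increase strictly, and $g\le G$. A *soliton* is a finite-energy trajectory with $g\to\Omega$ in the allowed range $\Omega\le M$ [8]. This includes Q-shells [16].

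On a soliton, $G$ increases to $\Omega$. The estimates below hold on any trajectory for as long as $G\le M$.

The particle energy $H=f'^2/2+V$ satisfies

$$H'=-\frac2\rho f'^2+\frac12k'f^2. \tag{8}$$

Direct differentiation gives

$$[\rho(1-k)]'=M^2-G^2+(G-g)^2\ge0. \tag{9}$$

Hence $\rho k'\le1-k$, and

$$(\rho^4H)'=\rho^3\left(4H-2f'^2+\tfrac12\rho k'f^2\right)\le\rho^3f^2\left[-\tfrac32(1-k)+4f^2-2f^4\right]. \tag{10}$$

Although $H$ is not monotonic, its distance $D=V_+-H$ from the hilltop is. Suppose that at some $\rho_*$ we have $k\ge-1/3$ and $D\ge0$, and that $|f|<f_+$ just beyond $\rho_*$. Then

$$D'=\frac2\rho f'^2+\frac12k'(f_+^2-f^2)>0$$

while $|f|<f_+$. Reaching $|f|=f_+$ would require $D\le0$, so this never happens. Equation (3) also gives $D\le(f_+^2-f^2)^2$, so $D'\ge k'\sqrt D/2$. For all $\rho>\rho_*$ we obtain

$$|f|<f_+,\qquad D\ge\int_{\rho_*}^\rho\frac{2f'^2}{r}\,dr,\qquad \sqrt D\ge\frac{k(\rho)-k(\rho_*)}4. \tag{11}$$

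When $k(0)>0$ we define the *core radius* $\rho_c$ as follows. If $f(0)\le f_+$, then $\rho_c=0$. Otherwise $f$ starts out increasing, and $\rho_c$ is the first positive zero of $f'$. At that zero $f''<0$, because $f''=0$ would give $f'''=-k'f<0$ and so $f'<0$ just before it.

Equation (11) applies with $\rho_*=\rho_c$. This includes the case $f(0)=f_+$, where $f''(0)=0$ while $f_+$ grows quadratically. In particular, $f^2\le4/3$ throughout any trajectory that reaches its core radius with $G\le M$.

## III. Upper Limit on the Number of Excited States

Consider a soliton with nodes $z_1<z_2<\cdots$, and let a subscript $i$ denote a value at $z_i$. We show that every node raises $G$ by a definite amount, while $G$ cannot exceed $M$.

Let $\rho_*$ be the last critical point of $f$ before $z_1$. There $f''\le0$, so $k\ge-1/3$ and $f_-\le f\le f_+$, and Eq. (11) applies. At every node we therefore have $0<H<V_+$, which implies $k_i>0$.

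The function $u=\rho f$ vanishes at the origin and solves $u''+(k-1+4f^2-3f^4)u=0$. Since $4f^2-3f^4\le4/3$, Sturm comparison gives

$$z_i\ge\frac{\pi i}{\sqrt{k_i+1/3}}\ge\frac{\sqrt3\,\pi i}2. \tag{12}$$

It also shows that consecutive nodes are at least $\sqrt3\pi/2$ apart.

Next we prove a rigorous counterpart of the thin-wall friction balance of Ref. [6]:

$$k_iz_i\ge\frac{\pi i}6,\qquad k_iz_i^2\ge\frac{\pi^2i^2}4. \tag{13}$$

For $k_i\ge1/9$, both inequalities follow from Eq. (12).

For $k_i<1/9$, follow the solution backward from any of the first $i$ nodes. While $f^2\le2/5$, the bracket in Eq. (10) is negative, so $H$ stays positive and $f'^2>-2V\ge0$. Thus $f^2$ reaches $2/5$ before $f'$ can vanish. On this stretch

$$\int f'^2d\rho\ge\frac12\int_0^{2/5}\sqrt{(1-q)^2-\tfrac19}\;dq>0.144,$$

where the concave integrand was bounded below by its chord. The $i$ stretches are disjoint and lie beyond $\rho_*$, so Eq. (11) gives

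$$\frac{0.288\,i}{z_i}\le D_i<V_+(k_i)\le\tfrac12k_if_+^2\le0.526\,k_i.$$

This proves the first inequality in Eq. (13). The second follows because Eq. (12) gives $z_i\ge3\pi i/2$ in this case.

Combining Eqs. (12) and (13),

$$g_iz_i\ge\frac{\pi i}2\sqrt{1+3\Omega_0^2}. \tag{14}$$

Now integrate the scalar equation against $\rho^2f$ over $(z_i,z_{i+1})$, with $z_{N+1}=\infty$. In terms of $v=\sqrt\rho\,f$, the result is

$$\int\left[\rho v'^2+\frac{v^2}{4\rho}+\rho(1-k)v^2\right]d\rho\le4\int v^4d\rho.$$

By Eq. (9), the left side is at least $2z_i\sqrt{1-k_i}\,\|v\|_2\|v'\|_2$. For the right side we use the inequality $\int v^4\le\|v\|_2^3\|v'\|_2/\sqrt3$, valid for all $v\in H^1(\mathbb R)$ [17]. It follows that

$$\int_{z_i}^{z_{i+1}}\rho f^2d\rho\ge\frac{\sqrt3}2z_i\sqrt{1-k_i}.$$

Since $1-k_i\ge M^2-G_i^2$, Gauss's law in Eq. (7) gives

$$G_{i+1}-G_i\ge\frac{\sqrt3}2\alpha^2g_iz_i\sqrt{M^2-G_i^2}.$$

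The function $\arcsin(G/M)$ is convex in $G$, so it grows by at least $\sqrt3\alpha^2g_iz_i/2$ on this interval. Also $G_1>\Omega_0$, because $k_1>0$. Summing over the nodes,

$$\frac{\sqrt3}2\alpha^2\sum_ig_iz_i\le\frac\pi2-\arcsin\frac{\Omega_0}M=\operatorname{arccot}\Omega_0. \tag{15}$$

Inserting Eq. (14) and using $\operatorname{arccot}\Omega_0\le\pi/(2M)$ gives our first result.

**Result 1.** *For every $\alpha>0$ and $\Omega_0\ge0$, the number of nodes of any soliton satisfies*

$$N(N+1)\le\frac{8\operatorname{arccot}\Omega_0}{\pi\alpha^2\sqrt{3+9\Omega_0^2}}. \tag{16}$$

*In particular, $N<1.52/(\alpha M)$.*

## IV. Exact Map for Highly Excited Gauged Q-balls

### A. The averaged equations

Put $x=\alpha\rho$, so that $G=(xg)_x$. Choose $g_0>0$ with $g_0\ge\Omega_0$, and choose $x_1>0$. Starting from $g(0)=g_0$ and $g_x(0)=0$, solve

$$(xg)_{xx}=x\,\mathcal F g,\qquad
\mathcal F=\begin{cases}f_+^2(k),&x\le x_1,\\ F(k,I/x^2),&x_1<x<x_2,\\ 0,&x\ge x_2.\end{cases} \tag{17}$$

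The constant $I$ and the outer radius $x_2$ are fixed by

$$I=x_1^2\,j_+(k(x_1))=x_2^2\,j_0(k(x_2)), \tag{18}$$

where $x_2$ is the first radius beyond $x_1$ at which the second equality holds. The frequency and the rescaled excitation level are

$$\Omega=G(x_2),\qquad \nu=\int_{x_1}^{x_2}\frac{dx}{T(k,I/x^2)}. \tag{19}$$

We call such a solution an *averaged Q-ball* if $\Omega\le M$. Neither $\alpha$ nor $N$ appears in these equations.

Setting $f_+=1$ and $x_2=x_1$ would give $\Omega=g(x_1)\,x_1\coth x_1$, which is the map of Refs. [10, 11]. For large $\Omega_0$, that map saturates Eq. (1) at $\kappa_G^2=2/3$. But Eq. (18) gives $x_2/x_1>2.6$ whenever $k(x_2)\ge2/3$, so the two radii cannot be identified there.

### B. Properties of the averaged equations

**Uniqueness.** We show that $(g_0,x_1)$ determines the solution. Before $x_2$, Lipschitz continuity in $g$ can fail only at $x_1$.

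Near the hilltop put $d=f_+^2-s$. The function $P$ is concave in $\sigma$, with endpoint values $2H/s$ and $3(s-f_-^2)d$. Hence $P\ge cd$. Here and below, $c$ and $C$ denote positive constants. Equations (4) and (5) then give

$$|\nabla_{s,k}F|\le \frac Cd,\qquad \left|\frac{\partial s}{\partial k}\right|_j\le \frac Cd,\qquad j_+-j\le Cd^{3/2}.$$

Therefore $|\partial_kF|_j\le C(j_+-j)^{-4/3}$.

For $k\ge k(x_1)$ and $x$ just beyond $x_1$, we have $j_+(k)-I/x^2\ge c(x-x_1)$. The difference $Y=x(g-\tilde g)$ of two solutions has $Y=Y_x=0$ at $x_1$, so

$$|Y_{xx}|\le C(x-x_1)^{-4/3}|Y|\le C(x-x_1)^{-1/3}\sup_{[x_1,x]}|Y_x|.$$

The coefficient is integrable, and Grönwall's inequality gives $Y=0$.

**The outer edge.** The end of the oscillations is governed by $S=x^2j_0(k)$. For $0<k<1$, Eq. (6) gives

$$S_x=x\left(2j_0-\tfrac12Lxk_x\right)=xL\left[\psi(k)+\Omega_0^2-gG\right],\qquad\psi=\frac tL. \tag{20}$$

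When $G\le M$, this function has two properties.

- **(S1)** $S_x>0$ if $\Omega_0=0$, or if $k\ge1/2$.
- **(S2)** If $S_x$ and the left derivative of $G$ both vanish at a point, then $S_x<0$ just to the left of that point.

To prove (S1) for $\Omega_0=0$, note that $gG\le g=\operatorname{sech}L<\psi$. For $k\ge1/2$ we have $gG-\Omega_0^2\le1-t^2/2$ and $1/\psi\le1+t^2/3+2t^4/5$. The product of these two bounds is less than one for $0<t^2\le1/2$.

To prove (S2), put $y=g(G-g)$, which equals $2j_0/L>0$ at the point. The left derivative of the last bracket in Eq. (20) is

$$gg_x\left(2\psi_k-1-y/g^2\right),\qquad \psi_k=\frac{j_0}{tkL^2}.$$

From $t^2\ge G^2-g^2=2y+y^2/g^2$ we get $y/g^2\le t^2/y-2$. The derivative is therefore positive if $4j_0^2>tkL^2(L-t)$. With $w=2L$, this condition reads

$$4(\sinh w-w)^2>w^2(w\sinh w-2\cosh w+2).$$

Write $\sinh w-w=w^3/6+R$, where $R>0$. The left side exceeds $w^3(w^3/9+4R/3)$. Comparing Taylor coefficients shows that the right side is at most $w^3(w^3/12+R)$. This proves (S2).

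On an averaged Q-ball, $S<I$ just before $x_2$, while $S=I$ and $\mathcal F\to0$ at $x_2$. By (S2),

$$S_x(x_2)>0. \tag{21}$$

### C. The weak-coupling limit

Take a sequence of trajectories with $\alpha\to0$ and $k(0)>0$ that satisfy $G\le M$ and $f^2\le4/3$ for $x\le X$. By Eq. (8), $H$ and $f'$ are uniformly bounded. Hence $g$ and $g_x$ are uniformly Lipschitz in $x$, and so is $H$ away from $x=0$.

Along a subsequence, $g$ converges in $C^1$, $H$ converges locally uniformly on $(0,X]$, and $f^2$ converges weakly to some $\mathcal F$. We may also assume $\min(\alpha\rho_c,X)\to x_c$. We keep the names $g$ and $H$ for the limits. They satisfy $(xg)_{xx}=x\mathcal Fg$.

Near a fixed $x>0$, subsequences of the profiles converge on bounded $\rho$-intervals to bounded frictionless orbits with parameters $k(x)$ and $H(x)$. As $\ell\to\infty$, averages of such orbits over a window of length $\ell$ tend to the following values, uniformly in the starting point.

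| Energy | $f^2$ | $f'^2$ | Nodes per unit length |
|---|---|---|---|
| $H=V_+>0$ | $f_+^2$ | $0$ | $0$ |
| $0<H<V_+$ | $F$ | $j/T$ | $1/T$ |
| $H=0<k$ | $0$ | $0$ | $0$ |

Averaging over a fixed window in $\rho$ does not change a weak limit in $x$. Let $\alpha\to0$ first and then $\ell\to\infty$. By dominated convergence, the table gives the weak limits almost everywhere on the corresponding sets. The minimal spacing of the nodes provides the bound needed for the last column.

Define $\mathcal O=\{x>x_c:H(x)>0\}$. The limit has four properties.

**(L1)** *On $(0,x_c)$ we have $\mathcal F=f_+^2$ and $H=V_+$.* There the profiles are increasing and larger than one. The only bounded monotonic orbit with $f\ge1$ is the constant $f_+$.

**(L2)** *On each component of $\mathcal O$ we have $H<V_+$, the product $I=x^2j$ is constant, $\mathcal F=F(k,I/x^2)$, and $S<I$.* A bounded orbit with $H>0$ has $H\le V_+$, so $\mathcal F>0$ on $\mathcal O$ by the table. Thus $k(x)>k(x_c)$ on $\mathcal O$, and the last inequality of Eq. (11) gives $H<V_+$. The weak limit of Eq. (8) is then

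$$H_x=-\frac{2j}{xT}+\frac12k_xF. \tag{22}$$

With Eq. (5) this becomes $j_x=-2j/x$. Finally, $S<I$ because $j_0<j$.

**(L3)** *A component of $\mathcal O$ either starts at $x_c>0$, with $I=x_c^2j_+(k(x_c))$, or starts at a point $a$ with $I=S(a)$. In the second case, $S$ cannot be increasing just beyond $a$.* Indeed, if the component does not start at $x_c>0$, then $H(a)=0$ or $a=0$. Both give $I=S(a)$, and (L2) requires $S<I$.

**(L4)** *The limiting node density is $1/T$ on $\mathcal O$ and zero elsewhere.* It remains to consider $H\le0$, where a limiting orbit with a zero vanishes identically. Two nodes a distance at most $\ell$ apart require $4f^2\ge\pi^2/\ell^2$ somewhere between them, by Sturm comparison. A fixed window therefore eventually contains at most one node.

### D. Solitons obey the map

We call a soliton *simple* if $k(0)>0$ and $|f|$ has no local minimum at $\rho>0$ other than its nodes. This is the usual picture of an excited Q-ball: the local frequency $g$ exceeds Coleman's threshold, and the particle crosses $f=0$ on every swing. All global Q-balls have both properties.

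Take simple solitons with $\alpha\to0$ and $\alpha N\to\nu>0$, and pass to a subsequence that converges for every $X$.

No nodes are lost at infinity in this limit. Equation (13) gives $g_iz_i\ge\sqrt{\pi iz_i/6}$. If $n$ nodes lie beyond $x=X$, Eq. (15) then implies $\alpha n\le CX^{-1/3}$. By (L4),

$$\nu=\int_{\mathcal O}\frac{dx}T.$$

In particular, $\mathcal O$ is not empty. Hence $g$ is not constant, which forces $g(0)>0$ and $k<1$ everywhere.

Let $[0,x_0]$ be the set on which $g_x=0$. Then $\mathcal O\subset(x_0,\infty)$, and $k>0$ on that interval. There $H$ cannot lie strictly between $V(f_-,k)$ and $0$, since the orbit would then oscillate in one valley and $|f|$ would have a positive local minimum. By continuity, $H\ge0$ on $(x_0,\infty)$.

Suppose $x_c=0$. As $x\downarrow x_0$ we have $Lk_x\to0$. This holds even if $k(x_0)=0$, since then $k_x\le C\sqrt k$. By Eq. (20), $S$ increases just beyond $x_0$. By (L3), $H=0$ there, and so $\mathcal F=0$. This contradicts the definition of $x_0$.

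Thus $x_1=x_c$ is positive, and $\mathcal O$ has a first component $(x_1,x_2)$. Its end $x_2$ is finite, because Eq. (9) and $j_0\ge c(1-k)^{3/2}$ imply $S\to\infty$. By (L1)–(L3), $g$ is an averaged Q-ball on $[0,x_2]$.

There is no other component. By Eq. (21), $S_x(x_2)>0$. Suppose $S_x$ had a first zero $x_3>x_2$. Then (L3) would give $\mathcal F=0$ on $(x_2,x_3)$, contradicting (S2). So $S$ increases for all $x>x_2$, and (L3) excludes further components.

For $\Omega_0=0$, simplicity is not needed. In that case $S$ increases everywhere by (S1), so (L3) already allows only one component, starting at $x_c>0$.

**Result 2.** *Let simple solitons have $\alpha\to0$ and $\alpha N\to\nu>0$. Along a subsequence, $g$ converges on $[0,x_2]$ to an averaged Q-ball with this value of $\nu$ and with frequency at most $\liminf\Omega$. The limiting node density is $1/T$ on $(x_1,x_2)$ and zero elsewhere. For $\Omega_0=0$ this holds for all solitons.*

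## V. Existence of Excited Gauged Q-balls

### A. Counting nodes

For $\varepsilon>0$, consider the conditions

$$x\ge\varepsilon,\qquad k\ge\varepsilon,\qquad G\le M-\varepsilon,\qquad S_x\ge\varepsilon x. \tag{23}$$

Let $\mathcal D$ be a family of trajectories on $x\le X$ as in Sec. IV C, labeled by $(\alpha,f(0),g(0))$. Suppose that, for a fixed $\varepsilon$, every limit along $\mathcal D$ satisfies Eq. (23) at $X$ and has $H\le0$ near $X$. We prove the following rule in three steps.

**Counting rule.** *Restrict $\mathcal D$ to sufficiently small $\alpha$. If a connected subset contains one trajectory with fewer than $N$ nodes in $x\le X$ and another with more than $N$, then it contains a soliton with exactly $N$ nodes.*

**Step 1: the energy lost in one swing.** Fix a small $\eta>0$ and then a small $h>0$, both depending only on $\varepsilon$ and $M$. Call a stretch beyond the core *marginal* if $|H|\le h$ on it and Eq. (23) holds there with $\varepsilon/2$ in place of $\varepsilon$. Divide it into *passages*, where $|f|<\eta$, and *lobes*, where $|f|\ge\eta$.

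In a passage $V\le0$, and $\rho^4H$ decreases by Eq. (10).

For small $h$ and $\alpha$, continuous dependence on the data makes each lobe $C^2$-close to the part $|f|\ge\eta$ of the zero-energy loop. Its length is therefore bounded. Over the complete loop,

$$\int\left(-2f'^2+\tfrac12xk_xf^2\right)d\rho=-2j_0+\tfrac12Lxk_x=-\frac{S_x}x\le-\frac\varepsilon2.$$

For small $\eta$ and $h$, the identity in Eq. (10) shows that $\rho^4H$ drops by at least $c\rho^3$ across each lobe.

**Step 2: the oscillations end before $X$.** We claim that, for small $\alpha$, a trajectory with $|f|=\eta$ and $ff'<0$ at $X$ has $H<0$ there.

Otherwise some sequence has $H\ge0$ at $X$, and its limit has $H(X)=0$. Choose $\delta$ so that $[X-\delta,X]$ is marginal along the sequence and the limit has $H\le0$ on it.

Count passages backward from $X$. In the $i$th one, Step 1 gives $H\ge ci\alpha$. Since $f'^2\ge2H$ there, its length is at most $C(i\alpha)^{-1/2}$. The first $\lfloor\gamma/\alpha\rfloor$ lobes and passages therefore occupy an $x$-interval of length at most $C(\gamma+\sqrt\gamma)$. For small fixed $\gamma$, they all lie in $[X-\delta,X]$. The limit then has $H\ge c\gamma$ somewhere in this interval, a contradiction.

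**Step 3: an integer that jumps only at solitons.** If $|f|<\eta$ and $ff'<0$ at $X$, continue the trajectory for as long as $ff'<0$. While $G\le M-\varepsilon/2$, we have $|f|''\ge c^2|f|$. Comparison with a hyperbolic cosine gives

$$|f|\le2\eta\,e^{-c(\rho-X/\alpha)}. \tag{24}$$

By Eq. (7), $G$ rises by only $O(\alpha)$, so the condition on $G$ persists. The continuation has three possible outcomes. It reaches a node, it reaches a turning point, or it continues forever and is a soliton. The first two events are transversal and survive small changes of the data.

For any trajectory in $\mathcal D$, let $Z$ be its number of nodes in $x\le X$, plus one if it is continued and reaches a node. Away from the third outcome, $Z$ is locally constant. There are three borderline cases to check.

- If $f=0$ at $X$, nearby trajectories count this node once, on whichever side of $X$ it lies.
- If $f'=0$ and $0<|f|\le\eta$ at $X$, then $H<0$ there.
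- If $|f|=\eta$ and $ff'<0$ at $X$, then $H<0$ there by Step 2.

In the last two cases, nearby continuations cannot reach a node, since $\rho^4H$ is negative and decreasing.

Near a soliton of the third outcome with $n$ nodes, $Z$ equals $n$ or $n+1$. In the connected set, the subsets $Z\le N$ and $Z>N$ are both nonempty, so they have a common boundary point. That point must be a soliton with $n=N$. This proves the rule.

### B. Fixing the core radius

Choose $g_0$ and $x_1$ such that the core solution of Eq. (17) has $G(x_1)<M$. Set $g(0)=g_0+\alpha$, which ensures $k(0)>0$, and let $0<f(0)\le2$. Define two sets of data $(\alpha,f(0))$.

- In $\mathcal A$, we have $\alpha\rho_c<x_1$, with $f<2$ and $G<M$ on $[0,\rho_c]$.
- In $\mathcal B$, we have $f''(0)>0$, and $f'>0$ for $\rho>0$ up to and including the first radius at which $x=x_1$, $f=2$ or $G=M$.

These sets are disjoint. They are open because the defining events are transversal. At the borderline value $f(0)=f_+$, openness holds because $f'<0$ at small $\rho$. The set $\mathcal A$ contains all data with $f(0)\le1$, and $\mathcal B$ contains those with $f(0)=2$.

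For any other data, one of the equalities $x=x_1$, $f=2$, $G=M$ holds at $\rho_c$. The second is impossible since $f(\rho_c)\le f_+$. The third is impossible for small $\alpha$ by (L1). Thus all data outside $\mathcal A\cup\mathcal B$ have $\alpha\rho_c=x_1$.

### C. Lower limit on the number of excited states

Choose

$$g_0^2=M^2-\frac12,\qquad X=\frac{\sqrt{3/8}}M,\qquad \beta=\frac{2X}{\sqrt3}=\frac1{\sqrt2M}.$$

When $f^2\le4/3$, comparison in Gauss's law gives $G\le g(0)\cosh\beta$ and $g\le g(0)\sinh\beta/\beta$ for $x\le X$. Since $\tanh\beta<\beta$, we have $g_0\cosh\beta<M$. Since $\sinh\beta/\beta-1\le(\cosh\beta-1)/3$, every limit has $g\le(2g_0+M)/3$. By convexity, $1/2\le k\le2/3$.

Fix $x_1$ on the core solution by

$$I=x_1^2j_+(k(x_1))=0.069\,X^2.$$

Then $x_1<X$, because $j_+\ge1/2$. For each $\alpha$, let $a_*$ be the smallest value of $f(0)$ outside $\mathcal A$. It also lies outside the open set $\mathcal B$, so its trajectory has $\alpha\rho_c=x_1$. Let $\mathcal D$ consist of the data with $0<f(0)\le a_*$. By Eq. (11) and the bounds above, these trajectories extend to $X$ with $G<M$ for small $\alpha$.

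In every limit, (S1) and (L3) leave at most one component of $\mathcal O$, starting at $x_c\le x_1$. On it $S<0.069X^2$, whereas

$$S(X)\ge j_0(2/3)X^2>0.0691X^2.$$

Hence $H\le0$ near $X$. Equation (23) holds at $X$ with a uniform $\varepsilon$, so the counting rule applies.

As $f(0)\to0$ at fixed $\alpha$, the scalar equation becomes linear and there are no nodes in $x\le X$. For $f(0)=a_*$ there are $(\nu+o(1))/\alpha$ nodes, with $\nu$ given by Eq. (19). It remains to bound $\nu$.

Equation (22) and $x=\sqrt{I/j}$ give $-H_x\le2j^{3/2}/(\sqrt I\,T)$. At fixed $H$, the action decreases with $k$, so

$$\nu\ge\frac{\sqrt I}2\int_0^{V_+(1/2)}\frac{dH}{j(H,k=1/2)^{3/2}}.$$

At $k=1/2$, the Cauchy–Schwarz inequality in Eq. (4) gives

$$j\le\frac{\pi s}2\sqrt{-\tfrac12+\tfrac52s-\tfrac{11}8s^2}\le\frac{\pi s}2\sqrt{\tfrac7{11}}<1.26\,s.$$

Also $dH=(-\tfrac14+2s-\tfrac32s^2)\,ds$. Keeping only $0.3\le s\le1$,

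$$\nu\ge\frac{\sqrt I}{2(1.26)^{3/2}}\left[\tfrac12s^{-1/2}+4s^{1/2}-s^{3/2}\right]_{0.3}^{1}>\frac{0.0318}M>\frac1{32M}.$$

We apply the counting rule to the interval $0<f(0)\le a_*$ at fixed $\alpha$.

**Result 3.** *For every $\Omega_0\ge0$ there is an $\alpha_0>0$ such that, for all $\alpha<\alpha_0$ and every integer $1\le N\le1/(32\alpha M)$, a soliton with exactly $N$ nodes exists.*

### D. Averaged Q-balls are realized

Now take any averaged Q-ball with $\Omega<M$. Use its $g_0$ and $x_1$ in Sec. V B, and let $\mathcal D$ be the data outside $\mathcal A\cup\mathcal B$.

By (L1)–(L3) and uniqueness, every limit along $\mathcal D$ agrees with the given averaged Q-ball up to $x_2$. In particular, $G$ cannot reach $M$ before $x_2$ when $\alpha$ is small.

By Eq. (21) and the uniform Lipschitz bounds, we can choose $\varepsilon$ and then $\delta$ so that, for small $\alpha$, the stretch $[x_2-\delta,x_2+\delta]$ is marginal and satisfies Eq. (23). Put $X=x_2+\delta$. By (L3), every limit has $H\le0$ on $[x_2,X]$. The counting rule applies, and the trajectories in $\mathcal D$ have $(\nu+o(1))/\alpha$ nodes in $x\le X$.

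We use a standard continuation theorem [18]. If a continuous function on a rectangle has opposite strict signs on two opposite sides, then its zero set contains a connected set meeting both remaining sides. Apply it to $\operatorname{dist}(\cdot,\mathcal A^c)-\operatorname{dist}(\cdot,\mathcal B^c)$ on

$$\frac{\nu-\gamma}N\le\alpha\le\frac{\nu+\gamma}N,\qquad 1\le f(0)\le2,$$

with $0<\gamma<\nu$. For large $N$, we obtain a connected subset of $\mathcal D$ with more than $N$ nodes at one end and fewer at the other. It contains a soliton with exactly $N$ nodes. We then let $\gamma\to0$ slowly as $N\to\infty$.

This soliton is simple. Between the core and $x_2-\delta$ we have $H>0$ and $|f|<f_+$, so every critical point is a maximum of $|f|$. In the final passage, $\rho^4H$ decreases to zero and is therefore positive. By Step 1 it is positive in all earlier passages of the marginal stretch, so $f'\ne0$ in them. Each lobe has a single critical point, a maximum of $|f|$.

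It also follows that the limit has $H=0$, and hence $\mathcal F=0$, on $[x_2,X]$. Together with Eq. (24), this shows that the frequency converges to $G(x_2)$.

**Result 4.** *Every averaged Q-ball with $\Omega<M$ is a limit of simple solitons. For each large $N$ there is one with exactly $N$ nodes, coupling $\alpha=(\nu+o(1))/N$, and frequency $\Omega+o(1)$.*

## VI. Charge, Energy and Maximal Coupling

The charge and energy of a soliton are [10, 11]

$$Q=4\pi\Phi_0^2\int\rho^2f^2g\,d\rho,\qquad E=\omega Q+\frac{4\pi\phi_0^2}{3\sqrt{m_\phi^2-\omega_0^2}}\int\rho^2(f'^2-A'^2)\,d\rho.$$

For the solitons of Result 4, Eq. (24) shows that the scalar tail contributes only $O(\alpha^{-2})$. Using the weak limits of Sec. IV C, together with $A'=-g_x$ and $\int x^2(j/T)\,dx=I\nu$, we obtain

$$\alpha^3Q\to4\pi\Phi_0^2\,x_2^2\,g_x(x_2), \tag{25}$$

$$\alpha^3(E-\omega Q)\to\frac{4\pi\phi_0^2}{3\sqrt{m_\phi^2-\omega_0^2}}\left(I\nu-\int_0^\infty x^2g_x^2\,dx\right). \tag{26}$$

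No thin-wall assumption enters these formulas.

Equation (1) can also be read as an estimate of the largest coupling that supports the $N$th excited state. For a frequency cutoff $\Lambda\le M$, let $\alpha_N(\Lambda)$ be the supremum of the couplings that admit a simple soliton with $N$ nodes and $\Omega\le\Lambda$. Let $\nu_<(\Lambda)$ and $\nu_\le(\Lambda)$ be the suprema of $\nu$ over averaged Q-balls with $\Omega<\Lambda$ and $\Omega\le\Lambda$, respectively. An empty supremum is taken to be zero.

Result 1 shows that $N\alpha_N$ is bounded. Results 2 and 4 then give

$$\nu_<(\Lambda)\le\liminf_{N\to\infty}N\alpha_N(\Lambda)\le\limsup_{N\to\infty}N\alpha_N(\Lambda)\le\nu_\le(\Lambda). \tag{27}$$

The function $\nu_<$ is bounded and nondecreasing, and $\nu_\le(\Lambda)\le\nu_<(\Lambda')$ for $\Lambda<\Lambda'\le M$. The two ends of Eq. (27) therefore agree at every continuity point $\Lambda<M$ of $\nu_<$.

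**Result 5.** *Equation (27) holds for every $\Lambda\le M$. For all but countably many $\Lambda$,*

$$\lim_{N\to\infty}N\alpha_N(\Lambda)=\nu_<(\Lambda). \tag{28}$$

*For $\Omega_0=0$, the same holds with $\alpha_N$ defined over all solitons.*

## VII. Summary and conclusion

We have proved that the highest radial excitation level of a gauged Q-ball in the sextic potential is finite at every coupling, and of order $1/(\alpha\sqrt{1+\Omega_0^2})$ at weak coupling. We have also replaced the thin-wall map by Eqs. (17)–(19), which are asymptotically exact for simple solitons with $N\sim1/\alpha$. These states consist of a core surrounded by a thick oscillating layer, across which $x^2j$ is conserved.

Several limitations remain.

- The explicit constants in Eq. (2) are not optimal. The upper limit (16) exceeds the leading term of the estimate (1) by a factor of about four to five, and the threshold $\alpha_0$ in Result 3 is not explicit.
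- The exact coefficient $\nu_<$ is given by a two-parameter maximization, which we have not evaluated numerically.
- At the cutoff $\Lambda=M$, that is $\omega\le m_\phi$, we prove Eq. (27) but not the equality of its two ends.
- For $\Omega_0>0$, solitons that are not simple obey the upper limit (16) but are not covered by the limiting map.
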